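\documentclass[aps,prl,12pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\shc}{\operatorname{shc}}
\begin{document}
\title{Heat engines with a finite source and sink in finite time:\\
reversal of the optimal arrangement and inequalities between means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two unequal amounts of a substance are to be prepared at temperatures $T_+$ and $T_-(<T_+)$, and an engine is to run between them for a time $\tau$. Should the larger body be the source or the sink? Johal settled this question for a reversible engine with one infinite body, using the arithmetic and geometric means of $T_+$ and $T_-$. We settle it for every size ratio and every duration, with Newtonian heat transfer and any heat capacity $C(T)$ for which $C\sqrt T$ is monotonic. No expansion in the temperature difference or in $1/\tau$ is made. The order of the two efficiencies at maximum work never changes with $\tau$. The order of the two work outputs changes at most once, and we determine exactly when it does. This gives four regimes in place of three. In terms of $\alpha=d\ln C/d\ln T$, their boundaries lie at $\alpha=1$, $0$ and $-1/2$, and none of these can be moved. We also obtain sharp bounds on the efficiency, valid for all sizes and durations. In particular, $\eta_C/2\leqslant\eta\leqslant\eta_C/(2-\eta_C)$ holds for all pairs of temperatures if and only if $-2\leqslant\alpha\leqslant1$.
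\end{abstract}
\maketitle

\section{I. Introduction}
Carnot's limit presumes an unlimited supply of both heat and time. When the source or the sink is finite, its temperature drifts as the engine runs, and the performance comes to depend on the substance that stores the heat \cite{Ondrechen1981,Leff1987}. When the time is finite too, part of the temperature difference is spent in driving heat through the contacts \cite{CA1975}. The two restrictions have been studied together, both for Newtonian and more general contacts \cite{Ondrechen1983,Yan1997,Chen2022} and within linear irreversible thermodynamics \cite{Izumida2014,Wang2014,Yuan2022}.

Inequalities between means enter this subject through a result of Johal \cite{Johal2016}. He compared two reversible engines. One works between an infinite source at $T_+$ and a finite sink initially at $T_-$, with total work $W_+$ and efficiency $\eta_+$. In the other, the finite body starts at $T_+$ and the reservoir is at $T_-$, with work $W_-$ and efficiency $\eta_-$. If the body has molar energy $u(T)$ and molar entropy $s(T)$, define
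\be
T_m(a,b)=\frac{u(b)-u(a)}{s(b)-s(a)},\qquad T_m\equiv T_m(T_-,T_+).
\label{tm}
\ee
Then $W_+>W_-$ exactly when $T_m<A=(T_++T_-)/2$, and $\eta_+>\eta_-$ exactly when $T_m<G=\sqrt{T_+T_-}$. The arithmetic mean-geometric mean (AM-GM) inequality leaves three regimes: $(a)$ $T_m\geqslant A$, $(b)$ $A>T_m>G$, and $(c)$ $G\geqslant T_m$. Whether these survive in finite time was left open.

For two finite bodies, Johal and Rai \cite{JohalRai2016} found that the quasi-static efficiency lies between $\eta_C/2$ and $\eta_C/(2-\eta_C)$ in linear response, where $\eta_C=1-T_-/T_+$. Ma \cite{Ma2020} gave the quasi-static efficiency for power-law heat capacities, and also treated a finite-time engine, optimized cycle by cycle, for constant heat capacities. Yuan, Ma and Sun \cite{Yuan2022} derived a power-efficiency trade-off for constant heat capacities, in linear response and to first order in the inverse duration. They listed temperature-dependent heat capacities and fast operation as open problems. To our knowledge, the comparison of Ref.~\cite{Johal2016} has not been carried out for a general substance with either the second body or the time finite.

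In this paper we remove both idealizations at once. As a practical picture, take a thermal store with two unequal tanks of the same material. One tank is heated to $T_+$, the other is cooled to $T_-$, and the store must then deliver as much work as possible within a time $\tau$. Which tank should be heated? We find that the answer can depend on $\tau$. For a solid whose heat capacity grows slowly with temperature, for example, the small tank should be heated if $\tau$ is below a unique critical value, and the large tank if $\tau$ is above it. In linear response the two choices give the same work, so this reversal cannot be seen there.

Section II derives the maximum work and the corresponding efficiency. Subsection II.A establishes the monotonicity properties on which the rest depends, and Subsection II.B compares the two arrangements. Section III gives physical examples and the reversal time near equilibrium. Section IV proves sharp bounds on the efficiency, and Section V concludes.

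\section{II. Work from two finite systems in a finite time}
Let the source contain $n_h$ moles and the sink $n_c$ moles, initially at $T_+$ and $T_-$. Each remains in internal equilibrium at fixed volume. The molar heat capacity $C=du/dT=T\,ds/dT$ is taken to be positive and continuously differentiable, and we put $\alpha(T)=d\ln C/d\ln T$. Until Subsection II.B the two substances may differ, and we label them $h$ and $c$.

The working medium takes heat from the source and gives heat to the sink at the rates
\be
q_h=K_h(T_h-\Theta_h),\qquad q_c=K_c(\Theta_c-T_c).
\label{newton}
\ee
Here $K_h,K_c$ are conductances and $T_h(t),T_c(t)$ are the temperatures of the bodies. The contact temperatures $\Theta_h(t),\Theta_c(t)$ of the medium are arbitrary positive functions of time. At $t=\tau$ the medium is back in its initial state. Hence the work is $Q_h-Q_c$, with $Q_i=\int_0^\tau q_i\,dt$, and the Clausius inequality reads
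\be
\int_0^\tau\frac{q_h}{\Theta_h}\,dt\leqslant\int_0^\tau\frac{q_c}{\Theta_c}\,dt .
\label{clausius}
\ee
We maximize the work over all such protocols, leaving the final temperatures free. The optimal protocol keeps each ratio $\Theta_i/T_i$ constant. This is known from optimal control theory \cite{Ondrechen1983,Yan1997,Chen2022}. We give a direct derivation, because it proves global optimality and yields the optimum in the form needed below.

For a body with initial temperature $T_0$, define
\be
\sigma(T)=s(T)-s(T_0),\qquad \epsilon(T)=u(T)-u(T_0),\qquad B(T)=T\sigma-\epsilon .
\ee
Thus $B(T)=\int_{T_0}^T(T-z)\,C(z)\,dz/z\geqslant0$ is the molar exergy relative to an environment at $T$. Let $S_i=\int_0^\tau(q_i/T_i)\,dt$ be the entropy lost by the source ($i=h$) or gained by the sink ($i=c$). For any positive numbers $x$ and $y$,
\be
Q_h-xS_h\leqslant n_hB_h(x),\qquad yS_c-Q_c\leqslant n_cB_c(y).
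\label{qb}
\ee
Indeed, if the source ends at $x'$, then $Q_h-xS_h=n_h\int_{x'}^{T_+}(z-x)\,C_h(z)\,dz/z$. This has its unique maximum at $x'=x$. In the same way, the second inequality is an equality only if the sink ends at $y$.

Next, for any $\mu>0$, the AM-GM inequality gives at every instant
\begin{align}
x\frac{q_h}{T_h}-\mu\frac{q_h}{\Theta_h}
&=K_h\Big(x+\mu-x\frac{\Theta_h}{T_h}-\mu\frac{T_h}{\Theta_h}\Big)
\leqslant K_h(\sqrt x-\sqrt\mu)^2,\nonumber\\
\mu\frac{q_c}{\Theta_c}-y\frac{q_c}{T_c}
&=K_c\Big(y+\mu-y\frac{\Theta_c}{T_c}-\mu\frac{T_c}{\Theta_c}\Big)
\leqslant K_c(\sqrt\mu-\sqrt y)^2 .
\label{amgm}
\end{align}
Choose $\sqrt\mu=(K_h\sqrt x+K_c\sqrt y)/(K_h+K_c)$ and write $K=K_hK_c/(K_h+K_c)$. Adding the two lines, integrating over time, and using Eqs.~(\ref{clausius}) and (\ref{qb}), we obtain for every protocol
\be
Q_h-Q_c\leqslant n_hB_h(x)+n_cB_c(y)+K\tau(\sqrt x-\sqrt y)^2 .
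\label{bound}
\ee

To attain this bound, hold $\Theta_h/T_h=\sqrt{\mu/x}$ and $\Theta_c/T_c=\sqrt{\mu/y}$. Both lines of Eq.~(\ref{amgm}) become equalities. Also $q_h/\Theta_h=q_c/\Theta_c$ at all times, so a reversible converter between the contacts realizes the protocol. It transfers the entropies $S_h=\Gamma/\sqrt x$ and $S_c=\Gamma/\sqrt y$, where $\Gamma=K\tau(\sqrt x-\sqrt y)$. With the notation
\be
\nu_h=1/n_h,\qquad\nu_c=1/n_c,\qquad\rho=1/(K\tau),
\ee
the bodies end at $x$ and $y$, and Eq.~(\ref{bound}) is saturated, if
\be
-\sqrt x\,\sigma_h(x)=\nu_h\Gamma,\qquad
\sqrt y\,\sigma_c(y)=\nu_c\Gamma,\qquad
\sqrt x-\sqrt y=\rho\,\Gamma .
\label{opt}
\ee
We allow any of $\nu_h,\nu_c,\rho$ to vanish, though not all three. A vanishing $\nu_i$ describes a reservoir, which stays at its initial temperature and contributes no term $n_iB_i$. The value $\rho=0$ gives $x=y$ and $S_h=S_c$, which is the reversible process of maximum work.

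Equations (\ref{opt}) have a unique solution with $\Gamma>0$. To see this, rewrite them with $S_c$ as the unknown:
\begin{gather}
S_h=\frac{S_c}{1+\rho S_c},\qquad \sigma_h(x)=-\nu_hS_h,\qquad\sigma_c(y)=\nu_cS_c,\nonumber\\
F(S_c)\equiv\ln(x/y)-2\ln(1+\rho S_c)=0 .
\label{F}
\end{gather}
We have $F(0)>0$ and $F'<0$. As long as $F\geqslant0$, we have $T_-\leqslant y\leqslant x\leqslant T_+$. But $F$ cannot stay positive for all $S_c$. If $\rho>0$, its last term diverges. If $\rho=0$, the entropy of a finite body would change without limit inside this temperature range. So there is exactly one root. By the implicit function theorem, it is continuously differentiable in $(\nu_h,\nu_c,\rho)$.

Equation (\ref{F}) also shows how the final temperatures depend on the sizes. Let $\nu_h,\nu_c>0$. Raising $\nu_h$ lowers $F$ at fixed $S_c$, and so lowers the root. Then $y$ falls, and so does $x=y(1+\rho S_c)^2$. Raising $\nu_c$ also lowers the root. Then $S_h$ falls, $x$ rises, and so does $y=x/(1+\rho S_c)^2$. Thus, \emph{both $x$ and $y$ strictly decrease with $\nu_h$ and strictly increase with $\nu_c$.}

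From here on, $W$ denotes the maximum work, and $x,y,\Gamma$ solve Eq.~(\ref{opt}). For each body we introduce the functions
\be
\phi(T)=\frac{B(T)}{T\sigma(T)^2},\qquad R(T)=\frac{T_m(T_0,T)}{\sqrt{T_0T}}=\frac{\epsilon}{\sigma\sqrt{T_0T}},
\ee
extended to $T=T_0$ by continuity. Inserting Eq.~(\ref{opt}) in the right side of Eq.~(\ref{bound}) gives
\be
W=\Gamma^2\left[\nu_h\phi_h(x)+\nu_c\phi_c(y)+\rho\right].
\label{W}
\ee
Since the bound holds for all trial values and is attained, $W$ is the minimum of that right side over $x$ and $y$. Its derivatives with respect to the parameters can therefore be taken at fixed $x$ and $y$:
\be
\frac{\partial W}{\partial\nu_h}=-\Gamma^2\phi_h(x),\qquad
\frac{\partial W}{\partial\nu_c}=-\Gamma^2\phi_c(y),\qquad
\frac{\partial W}{\partial\rho}=-\Gamma^2 .
\label{dW}
\ee
These expressions are continuous, so they also hold as one-sided derivatives where a parameter vanishes.

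Every optimal protocol ends at $x$ and $y$, so the efficiency at maximum work, $\eta=W/Q_h$, is well defined. We have $Q_h=S_h\sqrt{xT_+}\,R_h(x)$, $Q_c=S_c\sqrt{yT_-}\,R_c(y)$ and $S_c/S_h=\sqrt{x/y}$. Hence
\be
1-\eta=(1-\eta_{CA})\,\frac{R_c(y)}{R_h(x)},
\label{eta}
\ee
where $\eta_{CA}=1-\sqrt{T_-/T_+}$ is the Curzon-Ahlborn (CA) efficiency \cite{CA1975}.

\subsection{A. Monotonicity of $\phi$ and $R$}
The work is governed by $\phi$ and the efficiency by $R$, and we need two facts about them. First, integration by parts gives $B=\int_{s(T_0)}^{s(T)}[s'-s(T_0)]\,(dT/ds')\,ds'$. Since $dT/ds=T/C$,
\be
\phi(T)=\frac{1}{2T}\left\langle\frac{z}{C(z)}\right\rangle,\qquad\phi(T_0)=\frac1{2C(T_0)} .
\label{avg}
\ee
The brackets denote an average over temperatures $z$ between $T_0$ and $T$, with the normalized weight $2|\sigma(z)|/\sigma(T)^2$ per unit entropy.

Second, a single quantity controls the slopes of both functions. Using $\epsilon'=C$, $\sigma'=C/T$ and $B'=\sigma$, we find
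\be
\frac{d\ln R}{dT}=\frac{\Psi}{2T\epsilon\sigma},\qquad
\frac{d\ln\phi}{dT}=-\frac{\Psi}{T\sigma B},\qquad
\Psi\equiv2C(T)B-\epsilon\sigma .
\label{psi}
\ee
To find the sign of $\Psi$, fix $T$ and regard $\Psi$ as a function of the initial temperature, now called $v$. It vanishes at $v=T$, and
\be
-\frac{\partial\Psi}{\partial v}=\frac{C(v)}{v}\left[2C(T)(T-v)-\int_v^T\Big(1+\frac vz\Big)C(z)\,dz\right].
\ee
Now $\int_v^T(1+v/z)\,z^{-1/2}dz=2(T-v)/\sqrt T$. With $w(T)=C(T)\sqrt T$, it follows that
\be
\Psi=\int_{T_0}^Tdv\,\frac{C(v)}{v}\int_v^Tdz\,\frac{z+v}{z^{3/2}}\,\big[w(T)-w(z)\big].
\ee
If $w$ is strictly increasing, $\Psi$ has the sign of $T-T_0$, which is also the sign of $\sigma$ and $\epsilon$. We conclude:

\emph{If $w$ is strictly increasing, then $\phi(T)$ is strictly decreasing, and $R(T)$ grows strictly from the value $1$ as $T$ moves away from $T_0$ in either direction.}

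Both trends are reversed if $w$ is strictly decreasing. Weak monotonicity of $w$ gives the corresponding weak statements.

\subsection{B. The Comparison}
Let the two bodies now consist of the same substance, in amounts $N>n$, where $N$ may be infinite. In arrangement (i) the large body is the source, with maximum work $W_+$ and efficiency $\eta_+$. In arrangement (ii) it is the sink, with $W_-$ and $\eta_-$. For $N=\tau=\infty$ these are the quantities of Ref.~\cite{Johal2016}.

We join the two arrangements by the path
\be
\nu_h=\nu,\qquad\nu_c=\bar\nu-\nu,\qquad\frac1N\leqslant\nu\leqslant\frac1n,\qquad\bar\nu\equiv\frac1n+\frac1N ,
\ee
at fixed $\rho$. As shown above, $x$ and $y$ strictly decrease on the way from (i) to (ii). So $x$ moves away from $T_+$, while $y$ moves toward $T_-$.

The efficiencies are now easily compared. If $w$ is strictly increasing on $[T_-,T_+]$, then $R_h(x)$ rises and $R_c(y)$ falls along the path. Equation (\ref{eta}) gives $\eta_+<\eta_-$, whatever the duration. If $w$ is strictly decreasing, $\eta_+>\eta_-$. Weak monotonicity gives weak inequalities.

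For the work, Eq.~(\ref{dW}) yields the exact relation
\be
D(\rho)\equiv W_+-W_-=\int_{1/N}^{1/n}\Gamma^2\left[\phi_h(x)-\phi_c(y)\right]d\nu .
\label{D}
\ee
We first note its two limits. In the quasi-static limit, let $\theta_\pm$ be the final common temperatures in the two arrangements, so that $(N+n)s(\theta_\pm)=Ns(T_\pm)+ns(T_\mp)$. The energy balance, with $\Delta s=s(T_+)-s(T_-)$, gives
\be
D_\infty\equiv D(0)=
\begin{cases}
(N-n)\,\Delta s\,\big[T_m-T_m(\theta_-,\theta_+)\big], & N<\infty,\\
2n\,\Delta s\,(A-T_m), & N=\infty .
\end{cases}
\label{Dinf}
\ee
For short times, Eq.~(\ref{opt}) shows that $\Gamma\leqslant\sqrt{T_+}/\rho\to0$. Hence $x\to T_+$ and $y\to T_-$ uniformly on the path, and by Eq.~(\ref{avg}),
\be
\lim_{\tau\to0}\frac{W_+-W_-}{(K\tau)^2}=\frac12\Big(\frac1n-\frac1N\Big)\big(\sqrt{T_+}-\sqrt{T_-}\big)^2
\left[\frac1{C(T_+)}-\frac1{C(T_-)}\right].
\label{short}
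\ee

The main step is to show that these two limits decide the sign of $D$ at all intermediate times. Let $w$ be strictly increasing, and suppose that $D(\rho)=0$ for some $\rho\geqslant0$. The integrand of Eq.~(\ref{D}) must then vanish at an interior point of the path, where $\phi_h(x)=\phi_c(y)\equiv\phi_0$. By Subsection II.A, both $\phi_h(x)$ and $\phi_c(y)$ strictly increase along the path. So both are below $\phi_0$ in arrangement (i), and both are above $\phi_0$ in arrangement (ii). Equation (\ref{W}) gives
\be
\frac{W_+}{\Gamma_+^2}<\bar\nu\phi_0+\rho<\frac{W_-}{\Gamma_-^2},
\ee
where $\Gamma_\pm$ are the values of $\Gamma$ in the two arrangements. Since $W_+=W_->0$, we have $\Gamma_+>\Gamma_-$. From Eq.~(\ref{dW}),
\be
D'(\rho)=\Gamma_-^2-\Gamma_+^2<0 .
\ee
Thus $D$ has a negative slope at every one of its zeros. It can therefore vanish at most once, and it is negative for all larger $\rho$.

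This leads to the following classification. In the first three cases $w$ is strictly increasing on $[T_-,T_+]$.

$(a)$ If $D_\infty\leqslant0$, then $D(\rho)<0$ for every $\rho>0$. So $W_+<W_-$ at every finite duration.

$(b_1)$ If $D_\infty>0$ and $C(T_+)>C(T_-)$, then $D$ is negative for large $\rho$ by Eq.~(\ref{short}). There is exactly one reversal time $\tau_*\in(0,\infty)$, with $W_+<W_-$ for $\tau<\tau_*$ and $W_+>W_-$ for $\tau>\tau_*$.

$(b_2)$ If $C(T_+)\leqslant C(T_-)$, then in the interior of the path
\be
\phi_h(x)>\phi_h(T_+)=\frac1{2C(T_+)}\geqslant\frac1{2C(T_-)}=\phi_c(T_-)>\phi_c(y).
\ee
So $W_+>W_-$ for every duration, including $\tau=\infty$. In particular $D_\infty>0$, so the three cases are mutually exclusive.

$(c)$ If $w$ is nonincreasing, then $C$ is decreasing. For any nonincreasing $C$, Eq.~(\ref{avg}) and $x\geqslant y$ give, in the interior of the path,
\be
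\phi_h(x)>\frac1{2C(x)}\geqslant\frac1{2C(y)}>\phi_c(y).
\ee
Again $W_+>W_-$ for every duration.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{3}{|c|}{$C\sqrt T$ strictly increasing} & $C\sqrt T$ nonincreasing\\
\hline
$(a)$ & $(b_1)$ & $(b_2)$ & $(c)$\\
$D_\infty\leqslant0$ & $D_\infty>0$, \ $C(T_+)>C(T_-)$ & \ $C(T_+)\leqslant C(T_-)$ \ & \\
\hline
\ $W_+<W_-$ \ & $W_+<W_-$ for $\tau<\tau_*$ & $W_+>W_-$ & $W_+>W_-$\\
 & $W_+>W_-$ for $\tau>\tau_*$ & & \\
$\eta_+<\eta_-$ & $\eta_+<\eta_-$ & $\eta_+<\eta_-$ & $\eta_+\geqslant\eta_-$\\
\hline
$\alpha\geqslant1$ & $0<\alpha<1$ & $-1/2<\alpha\leqslant0$ & $\alpha\leqslant-1/2$\\
\hline
\end{tabular}
\caption{Order of the maximum work and of the efficiency at maximum work, for any sizes $N>n$ and any finite duration $\tau$. For $N=\infty$, the condition $D_\infty\leqslant0$ means $T_m\geqslant A$. The last row gives conditions on $\alpha$, over $[T_-,T_+]$, which are sufficient for each regime.}
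\end{table}

The results are collected in Table I. For $N=\infty$, Subsection II.A gives $T_m>G$ in the first three columns and $T_m\leqslant G$ in the last. So, for substances with monotonic $w$, Johal's regimes $(a)$ and $(c)$ persist at all times, while his regime $(b)$ splits in two.

To verify the last row of the table, note that $d\ln w/d\ln T=\alpha+1/2$ and $d\ln(T/C)/d\ln T=1-\alpha$. At $\rho=0$ we have $x=y$. In Eq.~(\ref{avg}), $\phi_h$ then averages $z/C(z)$ above this common temperature and $\phi_c$ averages it below, with the same prefactor. Hence $D_\infty\leqslant0$ if $\alpha\geqslant1$ throughout, and $D_\infty>0$ if $\alpha<1$ throughout. The remaining conditions are immediate.

The thresholds in $\alpha$ are also necessary, in the following sense. Fix $N>n$ and an open range of temperatures, and require an inequality to hold for all pairs $T_-<T_+$ in that range and all $\tau$. Then
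\begin{align}
W_+\leqslant W_-&\iff\alpha\geqslant1, & W_+\geqslant W_-&\iff\alpha\leqslant0,\nonumber\\
\eta_+\leqslant\eta_-&\iff\alpha\geqslant-1/2, & \eta_+\geqslant\eta_-&\iff\alpha\leqslant-1/2,
\label{iff}
\end{align}
where each condition on $\alpha$ refers to the whole range. Sufficiency was shown above. If a condition fails at some temperature, it fails on a small interval, and we choose $T_\pm$ inside that interval. There, $\alpha<1$ gives $W_+>W_-$ at long times, and $\alpha>0$ gives $W_+<W_-$ at short times, by Eq.~(\ref{short}). Likewise, $\alpha<-1/2$ gives $\eta_+>\eta_-$, and $\alpha>-1/2$ gives $\eta_+<\eta_-$.

\section{III. Examples}
Consider first the systems with $u\propto s^\omega$, $\omega>1$, used in Ref.~\cite{Johal2016}. Here $\alpha=1/(\omega-1)$ is constant. Regime $(a)$ corresponds to $1<\omega\leqslant2$. It includes black-body radiation ($\alpha=3$) and the degenerate Bose ($\alpha=3/2$) and Fermi ($\alpha=1$) gases. For these, the small body is the better source in both work and efficiency, at every finite duration. All $\omega>2$ belong to $(b_1)$. (The two ranges of $\omega$ appear interchanged in Section III of the preprint of Ref.~\cite{Johal2016}. The parameter $r=\omega/(\omega-1)$ used there decreases with $\omega$.)

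A perfect gas has $\alpha=0$ and lies in $(b_2)$. Localized spins at high temperature have $\alpha=-2$ and lie in $(c)$. On the border of $(c)$, where $C\propto T^{-1/2}$, we have $\Psi=0$, so that $R$ and $\phi$ are constant. Equations (\ref{opt}), (\ref{W}) and (\ref{eta}) then give, for all sizes and durations,
\be
W=\frac{(\sqrt{T_+}-\sqrt{T_-})^2}{\dfrac1{K\tau}+\dfrac1{2n_hC(T_+)}+\dfrac1{2n_cC(T_-)}},\qquad\eta=\eta_{CA}.
\ee

The new regime $(b_1)$ is a common one. A metal above its Debye temperature is often described by $C=C_0+C_1T$ with $C_0,C_1>0$. Then $0<\alpha<1$, and a reversal occurs for every pair of temperatures and every size ratio. The heat capacity of a quantum harmonic solid is strictly increasing, whatever its phonon spectrum. Such a solid is thus always in $(a)$ or $(b_1)$, and for short runs the small body is its better source. The constant-$C$ approximation predicts the opposite.

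The reversal time has a simple limit near equilibrium. Let $T_\pm$ approach a temperature at which $C$ and $\alpha$ are evaluated, with $\rho$ fixed. Put
\be
\delta_h=\ln(T_+/x),\quad\delta_c=\ln(y/T_-),\quad\ell=\ln(x/y),\quad
\lambda=\delta_h+\delta_c+\ell=\ln(T_+/T_-).
\label{deltas}
\ee
By Eq.~(\ref{F}), the ratios $\delta_h:\delta_c:\ell$ tend to $\nu_h:\nu_c:2\rho C$. The weight in Eq.~(\ref{avg}) is triangular in entropy, with its centroid one third of the way from the final state to the initial one. Therefore
\be
2C(x)\phi_h=1+\frac{1-\alpha}3\,\delta_h+o(\lambda),\qquad
2C(y)\phi_c=1-\frac{1-\alpha}3\,\delta_c+o(\lambda),
\ee
uniformly on the path. Also, $C(x)/C(y)=1+\alpha\ell+o(\lambda)$. Inserting these in Eqs.~(\ref{D}) and (\ref{W}), we get
\be
\frac{W_+-W_-}{W_+}=\lambda\Big(\frac1n-\frac1N\Big)\frac{(1-\alpha)\bar\nu/3-2\alpha\rho C}{(\bar\nu+2\rho C)^2}+o(\lambda).
\ee
For $0<\alpha<1$, the leading term changes sign at one value of $\rho$. For any fixed $\rho$ on either side of that value, it fixes the sign of $D$ once $\lambda$ is small. As the reversal time is unique, it must converge:
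\be
\tau_*\longrightarrow\frac{6\alpha}{1-\alpha}\,\frac{nN}{n+N}\,\frac CK .
\label{taustar}
\ee
The factor $nNC/[(n+N)K]$ is the relaxation time of the two bodies when joined directly through the conductance $K$. For the metal above, it is multiplied by $6C_1T/C_0$. For bosonic modes with quadratic dispersion in one dimension, $\alpha=1/2$ and it is multiplied by $6$.

Finally, the hypothesis on $w$ cannot simply be dropped from Table I. Take $N=\infty$ and a heat capacity with $C(T_+)<C(T_-)$, but with a peak between $A$ and $T_+$ large enough to make $T_m>A$. By Eqs.~(\ref{Dinf}) and (\ref{short}), $W_+>W_-$ at short times and $W_+<W_-$ at long times. This is a reversal in the opposite direction.

\section{IV. Bounds on efficiency}
Equation (\ref{eta}) also confines the efficiency within each arrangement. Suppose that both bodies consist of one substance with nondecreasing $w$. By Subsection II.A, $R_h(x)$ and $R_c(y)$ both lie between $1$ and $T_m/G$. So, for all sizes and durations,
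\be
1-\frac{T_m}{T_+}\leqslant\eta\leqslant1-\frac{T_-}{T_m}.
\label{own}
\ee
The two quasi-static efficiencies of Ref.~\cite{Johal2016} are thus the extreme values of the whole family. Moreover, $\eta$ is nonincreasing in $n_h$ and nondecreasing in $n_c$. This extends a trend found for constant heat capacity in Ref.~\cite{Ondrechen1983}. With one body infinite, either $R_h=1$ or $R_c=1$, and so $\eta_+\leqslant\eta_{CA}\leqslant\eta_-$ at every $\tau$. All these orderings are reversed for nonincreasing $w$.

We next derive bounds which depend on the substances only through the range of $\alpha$. They involve Stolarsky's mean \cite{Stolarsky1975},
\be
E_r(a,b)=\frac{\int_a^bz^{r-1}dz}{\int_a^bz^{r-2}dz}=\frac{r-1}r\,\frac{b^r-a^r}{b^{r-1}-a^{r-1}},
\ee
which is $T_m(a,b)$ for $C\propto T^{r-1}$. It satisfies $E_rE_{1-r}=ab$. Let $r\geqslant1/2$, and let the source and the sink be any two substances which obey
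\be
-r\leqslant\alpha(T)\leqslant r-1\qquad\text{for }T_-\leqslant T\leqslant T_+ .
\label{range}
\ee
We do not assume that $w$ is monotonic. We claim that, for all sizes and durations,
\be
1-\frac{E_r(T_-,T_+)}{T_+}\leqslant\eta\leqslant1-\frac{T_-}{E_r(T_-,T_+)} .
\label{main}
\ee

To prove this, note that $T_m(a,b)$ is the average of $z$ over $[a,b]$ with weight $C(z)/z$. By Eq.~(\ref{range}), this weight is $z^{r-2}$ times a nonincreasing function. It is also $z^{-r-1}$ times a nondecreasing function. Chebyshev's integral inequality \cite{Hardy1952} states that two similarly ordered functions have a nonnegative covariance under any positive weight. It gives $E_{1-r}(a,b)\leqslant T_m(a,b)\leqslant E_r(a,b)$. Writing $\shc z=(\sinh z)/z$ and $\delta=\ln(b/a)$, we have
\be
\left|\ln\frac{T_m(a,b)}{\sqrt{ab}}\right|\leqslant g(\delta)\equiv\ln\frac{E_r(a,b)}{\sqrt{ab}}
=\ln\frac{\shc(r\delta/2)}{\shc[(r-1)\delta/2]} .
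\ee
Now $g(0)=g'(0)=0$, and
\be
g''(\delta)=\frac1{\delta^2}\left\{\frac1{\shc^2[(r-1)\delta/2]}-\frac1{\shc^2(r\delta/2)}\right\}\geqslant0,
\ee
because $|r-1|\leqslant r$ and $\shc z$ increases with $|z|$. Hence $g$ is nondecreasing and superadditive for $\delta\geqslant0$. The quantities in Eq.~(\ref{deltas}) satisfy $\delta_h+\delta_c\leqslant\lambda$, since $x\geqslant y$. Equation (\ref{eta}) therefore gives
\be
\left|\ln\frac{1-\eta}{1-\eta_{CA}}\right|\leqslant g(\delta_h)+g(\delta_c)\leqslant g(\lambda)=\ln\frac{E_r(T_-,T_+)}{G},
\ee
which is Eq.~(\ref{main}).

Both bounds are attained, by $C\propto T^{r-1}$ with $N=\tau=\infty$. Neither can the range (\ref{range}) be widened. If $\alpha>r-1$ at some temperature, a nearby pair $T_\pm$ has $T_m>E_r$, by the strict form of Chebyshev's inequality. Then the quasi-static value $\eta_+=1-T_m/T_+$ violates the lower bound. If $\alpha<-r$, a nearby pair has $T_m<T_+T_-/E_r$. Then $\eta_-=1-T_-/T_m$ violates the lower bound. Thus, for a given substance, \emph{Eq.~(\ref{main}) holds for all sizes, durations and pairs of temperatures in an open range if and only if $-r\leqslant\alpha\leqslant r-1$ throughout that range.}

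\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
\ $r$ \ & Range of $\alpha$ & Bounds\\
\hline
$1/2$ & $\alpha=-1/2$ & $\eta=\eta_{CA}$\\
$1$ & $-1\leqslant\alpha\leqslant0$ & $1-L/T_+\leqslant\eta\leqslant1-T_-/L$\\
$2$ & $-2\leqslant\alpha\leqslant1$ & $\eta_C/2\leqslant\eta\leqslant\eta_C/(2-\eta_C)$\\
$4$ & \ $-4\leqslant\alpha\leqslant3$ \ & \ $1-E_4/T_+\leqslant\eta\leqslant1-T_-/E_4$ \ \\
\hline
\end{tabular}
\caption{Sharp bounds on the efficiency at maximum work, Eq.~(\ref{main}), valid for all sizes and durations. Here $L=(T_+-T_-)/\ln(T_+/T_-)$ is the logarithmic mean and $E_4=E_4(T_-,T_+)$.}
\end{table}

Some cases are listed in Table II. The bounds for $r=2$ are familiar from low-dissipation engines at maximum power \cite{Esposito2010}. For finite bodies at maximum work, they were obtained quasi-statically in linear response \cite{JohalRai2016} and for $C\propto T$ \cite{Ma2020}. We now see that they hold at any distance from equilibrium and at any speed, for exactly the class $-2\leqslant\alpha\leqslant1$. The row $r=1$ extends the quasi-static bounds for constant heat capacities \cite{Ma2020}. The row $r=4$ covers a Debye solid at all temperatures, since its $C$ increases while $C/T^3$ decreases.

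\section{V. Concluding remarks}
We have extended the comparison of Ref.~\cite{Johal2016} to two finite bodies and a finite time, and found that efficiency and work behave differently. The order of the efficiencies is set by the monotonicity of $C\sqrt T$ and does not depend on the duration. The order of the work outputs is set at long times by $D_\infty$, which reduces to the arithmetic-mean criterion for an infinite reservoir. At short times it is set by the heat capacities at the two initial temperatures. When $C\sqrt T$ is increasing and the two criteria disagree, the order reverses exactly once. For the two-tank store of the Introduction, this has a direct consequence. In regime $(b_1)$, the quasi-static analysis predicts a trade-off between work and efficiency. For $\tau<\tau_*$ there is no trade-off, since heating the small tank is better on both counts.

Only the combination $K\tau$ enters the results. If the medium touches the two bodies in turn, for total times $\tau_h$ and $\tau_c$, the same derivation applies with $\rho=1/(K_h\tau_h)+1/(K_c\tau_c)$. It matters, however, that we maximize the work in a given time with free final temperatures. Maximizing the average power up to complete equilibration \cite{Izumida2014,Yuan2022} is a different problem, with a different dependence of the efficiency on the sizes.

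Three limitations remain. The finite-time statements use Newton's law and neglect heat leaks, and other transfer laws may shift the thresholds. The comparison of the two arrangements assumes a single substance when both bodies are finite, although the bounds (\ref{main}) do not. Lastly, when $C\sqrt T$ is not monotonic, Eq.~(\ref{D}) remains exact, but we have no general bound on the number of reversals. This case includes materials that store heat near a phase transition.

\begin{thebibliography}{99}
\bibitem{Ondrechen1981} M. J. Ondrechen, B. Andresen, M. Mozurkewich, and R. S. Berry, Am. J. Phys. {\bf 49}, 681 (1981).
\bibitem{Leff1987} H. S. Leff, Am. J. Phys. {\bf 55}, 602 (1987).
\bibitem{CA1975} F. L. Curzon and B. Ahlborn, Am. J. Phys. {\bf 43}, 22 (1975).
\bibitem{Ondrechen1983} M. J. Ondrechen, M. H. Rubin, and Y. B. Band, J. Chem. Phys. {\bf 78}, 4721 (1983).
\bibitem{Yan1997} Z. Yan and L. Chen, J. Phys. A: Math. Gen. {\bf 30}, 8119 (1997).
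\bibitem{Chen2022} L. Chen and S. Xia, J. Non-Equilib. Thermodyn. {\bf 47}, 329 (2022), doi:10.1515/jnet-2022-0029.
\bibitem{Izumida2014} Y. Izumida and K. Okuda, Phys. Rev. Lett. {\bf 112}, 180603 (2014).
\bibitem{Wang2014} Y. Wang, Phys. Rev. E {\bf 90}, 062140 (2014).
\bibitem{Yuan2022} H. Yuan, Y.-H. Ma, and C. P. Sun, Phys. Rev. E {\bf 105}, L022101 (2022); arXiv:2107.11342.
\bibitem{Johal2016} R. S. Johal, Phys. Rev. E {\bf 94}, 012123 (2016); arXiv:1601.07035.
\bibitem{JohalRai2016} R. S. Johal and R. Rai, EPL {\bf 113}, 10006 (2016).
\bibitem{Ma2020} Y.-H. Ma, Entropy {\bf 22}, 1002 (2020); arXiv:1910.13690.
\bibitem{Stolarsky1975} K. B. Stolarsky, Math. Mag. {\bf 48}, 87 (1975).
\bibitem{Hardy1952} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\it Inequalities}, 2nd ed. (Cambridge University Press, Cambridge, 1952).
\bibitem{Esposito2010} M. Esposito, R. Kawai, K. Lindenberg, and C. Van den Broeck, Phys. Rev. Lett. {\bf 105}, 150603 (2010).
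\end{thebibliography}
\end{document}
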